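\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Least defect production in quenches of fixed duration:
critical surfaces, critical points, and the Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Least defect production in quenches of fixed duration}
\institute{}
\maketitle

\section{Introduction}
\label{intro}

A large quantum system cannot be taken through a continuous phase transition
in a finite time without being excited. For a linear ramp of duration $T$
across a quantum critical point in $d$ dimensions, the density of defects is
$n\sim T^{-d\nu/(z\nu+1)}$, where $z$ and $\nu$ are the dynamical and
correlation length exponents \cite{kz,dz}. The review by Mondal, Sen and
Sengupta \cite{mss} describes two ways in which this law is modified. If the gap
closes on a surface of codimension $m$ in momentum space, $d$ is replaced by $m$
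\cite{surf}. If the control parameter approaches its critical value as
$|t|^\alpha$, $\nu$ is replaced by $\alpha\nu$ \cite{nonlin}. Since the shape of
the ramp matters, one may ask how small $n$ can be made in a given time when
every shape is allowed.

Several partial answers are known. Barankov and Polkovnikov \cite{bp} optimized
the power $\alpha$ and found $n\sim(\ln T/T)^{d/z}$. They proposed that the same
law, with $m$ in place of $d$, holds for critical surfaces such as that of the
Kitaev model. Other schedules have been found by numerical optimization on
finite chains \cite{num} and by minimizing a Landau-Zener estimate \cite{naqo}.
In the opposite direction, the finite speed of propagation limits the range of
the order that can be built up in a given time \cite{bhv}. The sharpest result
concerns digital protocols. On the Ising chain, a circuit of $p$ alternating
layers leaves a kink density of at least $1/(2p+2)$ \cite{mfs}, and quantum
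signal processing has recently been used to prove that this value is reached
\cite{marwaha,kol}. That result counts layers and leaves their durations free.
To our knowledge, the least density at fixed duration has not been determined,
even for the Ising chain.

In this article, we determine it at large $T$, including the prefactor, for
free-fermion models of the type studied in Ref.~\cite{mss}. In each case we
prove a lower bound that holds for every time dependence of the control
parameter, and we construct protocols that approach the bound.
Sect.~\ref{setup} defines the problem and collects two estimates. In
Sect.~\ref{surface}, we treat a critical surface that is crossed over a range of
the control parameter. We show that no protocol improves on the exponent of the
linear ramp, which rules out the proposal of Ref.~\cite{bp} for the sweep
through the gapless phase of the Kitaev model, and we find the optimal ramp. In
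Sect.~\ref{point}, we treat a critical point. The least density is then
proportional to $T^{-d/z}$, without a logarithm; for a Dirac cone with velocity
$v$ it is one defect per ball of radius $vT$. In Sect.~\ref{ising}, we show that
the least kink density of an Ising chain with coupling $J$ is $1/(4JT)$. In
Sect.~\ref{expt}, we show that any fixed uncertainty in the position of a
critical point makes the linear ramp optimal.

\section{Arbitrary quench protocols}
\label{setup}

\subsection{Statement of the problem}

We consider systems which, in the thermodynamic limit, reduce to independent
two-level systems
\begin{equation}
h_k(t)=(\lambda(t)+b_k)\,\sigma^3+\Delta_k\,\sigma^1 . \label{ham}
\end{equation}
Here $b_k$ and $\Delta_k\ge0$ are bounded, any phase of $\Delta_k$ has been
absorbed in the basis, and $\hbar=1$. Each mode starts at $t=0$ in the state
$\sigma^3=+1$, which is the ground state for $\lambda=-\infty$. It counts as a
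defect if it is found in the same state at $t=T$, since this is the excited
state for $\lambda=+\infty$. If $p_k$ is the probability of this event, the
defect density is $n=\int p_k\,d\mu(k)$, where $\mu$ is the finite measure that
counts the modes. We assume that
\begin{equation}
N(\Delta)\equiv\mu\{k:\Delta_k\le\Delta\}\simeq K\Delta^s
\qquad(\Delta\to0) \label{dos}
\end{equation}
with $K,s>0$. Throughout, $\simeq$ means that the ratio of the two sides tends
to 1, and $C,c$ denote positive constants independent of $T$ and $k$. If
$\Delta_k$ vanishes as the $z$-th power of the distance to a point, then
$s=d/z$; for a surface of codimension $m$, $s=m/z$. In this notation the linear
and power-law ramps of Ref.~\cite{mss} give the exponents $s/2$ and
$s\alpha/(\alpha+1)$.

Let $\dot\phi=\lambda$ and $u=e^{2i\phi}$. After the diagonal part of
(\ref{ham}) is removed, the two amplitudes obey
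\begin{equation}
i\dot c_1=\Delta\,u\,e^{2ibt}c_2,\qquad
i\dot c_2=\Delta\,\bar u\,e^{-2ibt}c_1, \label{eom}
\end{equation}
with $c_1(0)=1$ and $c_2(0)=0$. Thus $p=|A(b,\Delta)|^2$, where $A=c_1(T)$. By a
\emph{protocol} we mean any real measurable function $\phi$ on $[0,T]$. This
includes ramps to infinite $\lambda$, oscillating fields, and kicks (jumps of
$\phi$). Our object is
\begin{equation}
n_*(T)=\inf_\phi\, n .
\end{equation}
A change $\delta u$ alters $A$ by at most $\Delta\int|\delta u|\,dt$, so the
infimum over smooth functions $\lambda(t)$ is the same.

We will often rescale $x=\Delta t_0$ with a large time $t_0$. By (\ref{dos}),
$t_0^sN(x/t_0)\to Kx^s$ uniformly for $x\le X$, so these modes are summed with
the weight $t_0^{-s}Ks\,x^{s-1}dx$. Also $N(\Delta)\le C\Delta^s$ for all
$\Delta$. Hence a bound $p\le Cx^{-M}$ with $M>s$ limits the contribution of the
modes with $x>X$ to $Ct_0^{-s}X^{s-M}$, and allows us to let $X\to\infty$.

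\subsection{Modes with a small gap}

For a function $g$ on $[0,1]$ with $|g|\le1$, let $U_g(x)$ be the propagator
from $\xi=0$ to $1$ of the Hamiltonian $x[g(\xi)\sigma^++\bar g(\xi)\sigma^-]$,
and let $f_g(x)=[U_g(x)]_{11}$. Eq.~(\ref{eom}) gives $A=f_g(\Delta T)$ with
$g(\xi)=u(T\xi)e^{2ibT\xi}$. We need three properties.

(a) The function $f_g$ is even and entire, $f_g(0)=1$, and
$|f_g(x)|\le\exp(\|g\|_1|{\rm Im}\,x|)$. The first statements follow from the
Dyson series. The last holds because the norm of a solution grows at a rate of
at most $|g|\,|{\rm Im}\,x|$.

(b) If $g_j\to g$ weakly and $x_j\to x$, then $U_{g_j}(x_j)\to U_g(x)$. Indeed,
each Dyson term is an integral of $g_j(\xi_1)\bar g_j(\xi_2)\cdots$ over a
simplex. Such integrals converge over rectangular boxes, and therefore over the
simplex, and the series is dominated by that of $e^{|x_j|}$.

(c) $U_{e^{i\chi}g}=R_\chi U_gR_\chi^{-1}$, where $R_\chi=e^{i\chi\sigma^3/2}$.

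\subsection{Modes with a large gap}

Consider $h=D(t)\sigma^3+\Delta\sigma^1$ on an open interval, with $D$ smooth
and $\Delta>0$, and let $E=(D^2+\Delta^2)^{1/2}$. Suppose that a function
$\gamma(t)>0$ satisfies
\begin{equation}
\gamma\le C_0E,\qquad |D^{(j)}|\le C_jE\gamma^j\quad(j\ge1). \label{rate}
\end{equation}
Suppose also that, at each end of the interval, either $\gamma/E\to0$ or $D$ is
constant nearby. Then, for every integer $M\ge0$, the amplitude for a transition
between the instantaneous eigenstates is at most
\begin{equation}
C\int\gamma\,(\gamma/E)^M\,dt, \label{adia}
\end{equation}
where $C$ depends only on $M$ and the $C_j$.

To prove this we use Berry's iteration \cite{berry}. Write $F={\cal O}(Q)$ if
$|F^{(j)}|\le C'_jQ\gamma^j$ for all $j\ge0$. If $F_1,F_2={\cal O}(E)$ and
$F_1^2+F_2^2\ge E^2$, the chain rule shows that a smooth function of $(F_1,F_2)$
which is homogeneous of degree $l$ is ${\cal O}(E^l)$. In the instantaneous
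eigenbasis, the Hamiltonian has diagonal elements $\pm E_0=\pm E$ and an
off-diagonal coupling $\omega_0=\dot\vartheta/2={\cal O}(\gamma)$, where
$\cot\vartheta=D/\Delta$. Diagonalizing repeatedly gives, up to constant phases,
\begin{equation}
E_{l+1}=(E_l^2+\omega_l^2)^{1/2},\qquad
\omega_{l+1}=\frac12\frac{d}{dt}\arctan\frac{\omega_l}{E_l}.
\end{equation}
The arctangent is $\omega_l$ times a smooth homogeneous function of degree $-1$.
By induction, $E_l\ge E$, $E_l={\cal O}(E)$ and
$\omega_l={\cal O}(\gamma(\gamma/E)^l)$. All rotations after the first become
the identity at both ends, so the transition amplitude is at most
$\int|\omega_M|dt$. This proves (\ref{adia}). The first step alone shows,
without (\ref{rate}), that the amplitude never exceeds half the total variation
of $\vartheta$.

\section{Least defect density}

\subsection{Optimal quench across a critical surface}
\label{surface}

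A mode with $\Delta_k=0$ becomes gapless at $\lambda=-b_k$. If $b_k$ varies
along the critical surface, the quench therefore passes through a gapless phase.
We assume that, among the modes with a given small value of $\Delta_k=\Delta$,
the variable $b_k$ has a probability density $w_\Delta(b)$, and that
\begin{equation}
\int|w_\Delta(b)-w(b)|\,db\to0\qquad(\Delta\to0) \label{hypS}
\end{equation}
for some probability density $w$.

We first show that a protocol has to share a fixed budget among the values of
$b$. Define its power spectrum
\begin{equation}
\rho_u(b)=\frac1{\pi T}\Big|\int_0^Tu(t)\,e^{2ibt}dt\Big|^2 .
\end{equation}
Since $|u|=1$, Plancherel's theorem gives $\int\rho_u\,db=1$. Now replace $b$ in
(\ref{eom}) by $\zeta=b+i\eta$ with $\eta>\Delta$, and put
$r=e^{2i\zeta t}c_2/c_1$. Then
\begin{equation}
\frac{\dot c_1}{c_1}=-i\Delta ur,\qquad
r(t)=-i\Delta\int_0^te^{2i\zeta(t-t')}\,[\bar u-ur^2](t')\,dt' . \label{ric}
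\end{equation}
As long as $|r|\le1$, the second equation gives $|r|\le\Delta/\eta<1$. By
continuity this bound holds on all of $[0,T]$, and $c_1$ does not vanish. The
term containing $r^2$ contributes at most $\Delta^3/(2\eta^3)$ to $r$.
Integrating the first equation, we get
\begin{equation}
\ln|A(\zeta,\Delta)|^2\ge-\Delta^2\int_0^T\!\!\int_0^Tu(t)\bar u(t')\,
e^{2ib(t-t')-2\eta|t-t'|}\,dt\,dt'-\frac{\Delta^4T}{\eta^3}.
\end{equation}
The double integral equals $\pi T(\Pi_\eta*\rho_u)(b)$, where
$\Pi_\eta(b)=\eta/[\pi(b^2+\eta^2)]$ and $*$ denotes convolution in $b$.

The Dyson series shows that $A$ is entire in $\zeta$ and bounded by
$\cosh\Delta T$ in the upper half-plane. Hence $A(b+i\eta)=(\Pi_\eta*A)(b)$, and
the Cauchy-Schwarz inequality gives $|A(b+i\eta)|^2\le(\Pi_\eta*p)(b)$. For every
protocol and all $\eta>\Delta$ we thus have
\begin{equation}
(\Pi_\eta*p)(b,\Delta)\ \ge\
\exp\Big[-\pi\Delta^2T\,(\Pi_\eta*\rho_u)(b)-\frac{\Delta^4T}{\eta^3}\Big].
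\label{key}
\end{equation}
This is a local version of the trace inequality of Zakharov-Shabat scattering
theory \cite{zs}, which has been used to minimize the energy of magnetic
resonance pulses \cite{epstein}. The feature we need is that one density
$\rho_u$ governs all values of $\Delta$, with an error that vanishes as
$T\to\infty$ when $\Delta^2T$ and $\eta$ are fixed.

Let us keep only the modes with $x=\Delta\sqrt T\le X$, and define
\begin{equation}
F_X(\rho)=\int_0^Xs\,x^{s-1}e^{-\pi\rho x^2}dx,\qquad
F_\infty(\rho)=\Gamma(1+s/2)\,(\pi\rho)^{-s/2}.
\end{equation}
Since $0\le p\le1$, we have
$\int w_\Delta\,p\,db\ge\int w\,(\Pi_\eta*p)\,db-\|w_\Delta-\Pi_\eta*w\|_1$. We
insert (\ref{key}) and integrate with respect to $N(\Delta)$. An integration by
parts shows that $T^{s/2}\int_{x\le X}e^{-\pi\rho x^2}dN\to KF_X(\rho)$ uniformly
in $\rho\ge0$. Therefore
\begin{equation}
\liminf_{T\to\infty}T^{s/2}n_*\ \ge\
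K\inf_\rho\int w\,F_X(\rho(b))\,db-KX^s\|w-\Pi_\eta*w\|_1, \label{low1}
\end{equation}
where the infimum is over probability densities. The last term vanishes as
$\eta\to0$. To bound the infimum, let
\begin{equation}
\rho_*=w^{2/(s+2)}/Z,\qquad Z=\int w^{2/(s+2)}\,db .
\end{equation}
The product $w\,|F'_\infty(\rho_*)|$ equals a constant $\Lambda$ wherever $w>0$.
Also, $F_X$ is convex and decreasing, with $|F'_X|\le|F'_\infty|$. Its tangent at
$\rho_*$ gives
\begin{equation}
\int w\,F_X(\rho)\,db\ \ge\
\int w\,\big[F_X(\rho_*)+\rho_*|F'_X(\rho_*)|\big]\,db-\Lambda .
\end{equation}
As $X\to\infty$, the right side increases to $\int wF_\infty(\rho_*)\,db$. Thus
$\liminf T^{s/2}n_*\ge K\int wF_\infty(\rho_*)\,db$.

Next we show that monotonic ramps approach this bound. Let $\rho$ be a smooth
positive probability density, proportional to $|b|^{-5/3}$ for large $|b|$, and
define $\lambda(t)$ by
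\begin{equation}
t/T=\int_{-\infty}^{\lambda}\rho(-\lambda')\,d\lambda' . \label{ramp}
\end{equation}
Then $|\lambda^{(j)}|\le C_jT^{-j}(1+|\lambda|)^{1+2j/3}$. For $x\ge1$, condition
(\ref{rate}) holds with $D=\lambda+b$ and $\gamma=(E^{-1}+E^{2/3})/T$. Using
$dt\le CT\,dD$ in (\ref{adia}), we find for $M\ge6$ that
\begin{equation}
|A|\le CT^{-M}\int\big(E^{-1-2M}+E^{(2-M)/3}\big)\,dD\le Cx^{-2M}.
\end{equation}
For $x\le X$, let $t_b$ be the time at which $\lambda=-b$, and put
$t=t_b+\sqrt T\,t'$. On any interval $|t'|\le t_1$, the rescaled Hamiltonian
converges uniformly to $[t'/\rho(b)]\sigma^3+x\sigma^1$. On either side of this
interval, $\vartheta$ is monotonic and lies within $CX/t_1$ of $0$ or $\pi$. The
populations therefore change there by at most $CX/t_1$, both for the actual and
for the limiting Hamiltonian. Letting $T\to\infty$ and then $t_1\to\infty$, we
obtain the Landau-Zener value $p\to e^{-\pi\rho(b)x^2}$ \cite{lz,hagedorn},
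uniformly for bounded $b$ and $x$. Hence $T^{s/2}n\to K\int wF_\infty(\rho)\,db$.

We now take $\rho=(1-\delta)\tilde\rho+\delta\rho_0$, where $\tilde\rho$ is a
compactly supported smoothing of $\rho_*$ and $\rho_0$ is a fixed density of the
above type. Since $\rho$ is bounded below on the support of $w$, the integral
converges as the smoothing is removed, to a value of at most
$(1-\delta)^{-s/2}\int wF_\infty(\rho_*)\,db$. Letting $\delta\to0$, we conclude
that (\ref{dos}) and (\ref{hypS}) imply
\begin{equation}
n_*(T)\ \simeq\ K\,\Gamma\Big(1+\frac s2\Big)
\Big[\int w^{2/(s+2)}\,db\Big]^{1+s/2}\,(\pi T)^{-s/2}. \label{resS}
\end{equation}
Eq.~(\ref{resS}) is our first main result. The exponent $s/2$, found for a linear
ramp in Refs.~\cite{mss,surf}, cannot be improved. The best prefactor is
approached by a single sweep with speed
$\dot\lambda\propto w(-\lambda)^{-2/(s+2)}$. Repeated passages, interference and
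kicks give no further gain at leading order.

As an illustration, consider the Kitaev honeycomb model \cite{kitaev} with fixed
couplings $J_1,J_2>0$, $J_1\ne J_2$, and a variable coupling $J_3$. Its dynamics
in the flux-free sector has the form (\ref{ham}) \cite{mss,surf}, with
$\lambda=2J_3$ and
\begin{equation}
b\pm i\Delta=2\,(J_1e^{i\theta_1}+J_2e^{-i\theta_2}),\qquad
d\mu=d\theta_1d\theta_2/(2\pi)^2 .
\end{equation}
This complex number has a uniformly distributed phase, and its modulus $\varrho$
satisfies $\varrho^2=4[J_1^2+J_2^2+2J_1J_2\cos(\theta_1+\theta_2)]$. With
$J_\pm=|J_1\pm J_2|$, the joint density of $(b,\Delta)$ is therefore
\begin{equation}
\frac2{\pi^2}\big[(4J_+^2-\varrho^2)(\varrho^2-4J_-^2)\big]^{-1/2},
\qquad 2J_-<\varrho<2J_+ .
\end{equation}
As $\Delta\to0$ this converges for almost every $b$, and so does its integral
over $b$, because $J_->0$. It thus converges in $L^1$, and the limit is $Kw(b)$
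with $s=1$. Eq.~(\ref{resS}) becomes
\begin{equation}
n_*(T)\simeq\frac{2}{\pi^2\sqrt T}\left[\int_{J_-}^{J_+}
\frac{dJ_3}{[(J_+^2-J_3^2)(J_3^2-J_-^2)]^{1/3}}\right]^{3/2}. \label{resK}
\end{equation}
The optimal speed in the gapless phase is
$\dot J_3\propto[(J_+^2-J_3^2)(J_3^2-J_-^2)]^{1/3}$.

The lower bound also applies to a quench between finite values of $\lambda$ in
the two outer gapped phases. It uses only modes with $\Delta\to0$, whose initial
and final eigenstates then differ from those of $\sigma^3$ by $O(\Delta)$. In
particular, no sweep of $J_3$ between these phases can give $n\sim\ln T/T$.

\subsection{Optimal quench across a critical point}
\label{point}

We now suppose that the gap closes at a single value of $\lambda$, which we shift
to zero. More precisely, we assume that
\begin{equation}
b_k/\Delta_k\to0\quad\mbox{uniformly as }\Delta_k\to0 . \label{hypP}
\end{equation}
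This corresponds to the case $z_1>z$ of Ref.~\cite{mss}. It also covers a
critical surface on which $b_k$ is constant in this sense. Note that it implies
$|b_k|\le C\Delta_k$ for all $k$.

Take any sequence of protocols with $T\to\infty$, and pass to a subsequence along
which $u(T\xi)$ converges weakly to some $g$; then $|g|\le1$. For
$\Delta_kT\le X$ we have $b_kT\to0$. Property (b), followed by $X\to\infty$,
gives
\begin{equation}
\liminf T^sn\ \ge\ Ks\int_0^\infty|f_g(x)|^2x^{s-1}dx . \label{low2}
\end{equation}
We claim that
\begin{equation}
s\int_0^\infty|f_g|^2x^{s-1}dx\ \ge\ \frac{c_s}{\|g\|_1^s},\qquad
c_s=2^s\,\Gamma(1+s/2)^2 . \label{ext}
\end{equation}
Given (a), this is a classical extremal property of entire functions of
exponential type (see Ref.~\cite{hv}); we include a short proof. Let
\begin{equation}
\Phi(x)=\Gamma(1+s/2)\,(2/x)^{s/2}J_{s/2}(x),
\end{equation}
where $J_{s/2}$ is the Bessel function. The standard integral
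$\int_0^\infty J_{s/2}^2\,dx/x=1/s$ gives $s\int_0^\infty\Phi^2x^{s-1}dx=c_s$.
Choose $\delta>0$ and an integer $M>s/2$, put $\kappa_0=\|g\|_1+M\delta$, and
define $\tilde f$ by
$\tilde f(\kappa_0x)=f_g(x)\,[\sin(\delta x)/\delta x]^M$. Then $\tilde f$ is
even, $\tilde f(0)=1$, and $|\tilde f(x)|\le C|x|^{-M}e^{|{\rm Im}\,x|}$.

The function $G(x)=x^{s/2-1}H^{(1)}_{s/2}(x)$ is analytic in the upper
half-plane, and is bounded there by $C|x|^{(s-3)/2}e^{-{\rm Im}\,x}$ for large
$|x|$. It satisfies $G(x)+G(-x)=2x^{s/2-1}J_{s/2}(x)$ for $x>0$, and
$xG(x)\to-i2^{s/2}\Gamma(s/2)/\pi$ as $x\to0$. We integrate $\tilde fG$ along the
real axis, passing above the origin, and close the contour in the upper
half-plane. This gives
$\int_0^\infty\tilde fJ_{s/2}\,x^{s/2-1}dx=2^{s/2-1}\Gamma(s/2)$, that is,
$s\int_0^\infty\tilde f\,\Phi\,x^{s-1}dx=c_s$. By the Cauchy-Schwarz inequality,
$s\int_0^\infty|\tilde f|^2x^{s-1}dx\ge c_s$. Since
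$|\tilde f(\kappa_0x)|\le|f_g(x)|$ for real $x$, letting $\delta\to0$ proves
(\ref{ext}). As $\|g\|_1\le1$, we obtain $\liminf T^sn_*\ge Kc_s$.

To approach this bound, we must make $|A|$ close to $|\Phi(\Delta T)|$ for the
slow modes without exciting the fast ones, for which $b_kT$ need not be small. We
do this with a train of identical sweeps whose relative phases are adjusted, as
in composite adiabatic passage \cite{tgv}.

We begin with a single sweep. Fix $0<\epsilon<1/4$. Let $\ell(\xi)$ be smooth and
non-decreasing on $(0,1)$, with $\ell(1-\xi)=-\ell(\xi)$, $\ell=0$ on
$[\epsilon,1-\epsilon]$, and $\ell=-\xi^{-3/2}$ near $\xi=0$. The sweep
$\lambda(t)=\ell(t/\tau)/\tau$ lasts a time $\tau$ and spends most of it at the
critical point. Let
\begin{equation}
u_0(\xi)=\exp\Big(2i\int_{1/2}^\xi\ell\Big),\qquad W(y)=U_{u_0}(y),\qquad
a(y)=W_{11}(y),
\end{equation}
where $y=\Delta\tau$. The sweep has four properties.

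(i) Since $u_0(1-\xi)=u_0(\xi)$, we have $W^{-1}=\sigma^3W\sigma^3$. Hence $a(y)$
is real.

(ii) First-order perturbation theory for $W_{21}$ gives
$\arccos a(y)\simeq\kappa y$ as $y\to0$, where
$\kappa=|\int_0^1u_0\,d\xi|\ge1-4\epsilon$.

(iii) $|a(y)|<1$ for all $y>0$. To see this, consider
$Q=\langle\ell\sigma^3+y\sigma^1\rangle-\ell=-2\ell|c_2|^2+y\langle\sigma^1\rangle$,
which obeys $Q'=-2\ell'|c_2|^2\le0$. If $|a|=1$, then $c_2$ vanishes at both
ends, so $|c_2|\le y\min(\xi,1-\xi)$ and $Q\to0$ at both ends. This forces
$c_2=0$ near $\xi=0$, where $\ell'>0$, and contradicts $|c_2'|=y|c_1|$.

(iv) For $y\ge1$ and every $M$, the diagonal elements of the propagator are at
most $Cy^{-M}$, even in the presence of a detuning $|b|\le C\Delta$. Indeed, in
the variable $\xi$ we have $E\ge c(y+|\ell|)$ and
$|\ell^{(j)}|\le C_j(1+|\ell|)^{1+2j/3}$, so (\ref{adia}) applies with
$\gamma=E^{2/3}$.

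The phases are supplied by quantum signal processing \cite{lyc}, in the following
form (Theorems 3 and 4 of Ref.~\cite{gslw}). Let $P$ be a real odd polynomial of
degree $L$, with $|P(a)|\le1$ for $-1\le a\le1$ and $|P(a)|\ge1$ for real
$|a|\ge1$. Then there are angles $\chi_1,\dots,\chi_L$ such that
\begin{equation}
\big|\big[R_{\chi_L}WR_{\chi_L}^{-1}\cdots
R_{\chi_1}WR_{\chi_1}^{-1}\big]_{11}\big|=|P(a)| \label{qsp}
\end{equation}
for every $W\in SU(2)$ with real diagonal element $a$. (The theorems are stated
for $W=e^{i\sigma^1\arccos a}$; any other such $W$ is conjugate to this by some
$R_\chi$.)

We choose the Gegenbauer polynomial $P_L(a)=C_L^{(q)}(a)/C_L^{(q)}(1)$, with $L$
odd and $q=(s+1)/2$. For $s=1$ this is the polynomial which is optimal for the
circuits of Ref.~\cite{marwaha}. Its zeros lie in $(-1,1)$, and (Ref.~\cite{szego},
Sects.~7.32, 7.33 and 8.1)
\begin{equation}
|P_L(\cos\theta)|\le\min\{1,\,C(L\sin\theta)^{-q}\},\qquad
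P_L(\cos(x/L))\to\Phi(x), \label{geg}
\end{equation}
where the limit $L\to\infty$ is uniform for bounded $x$. Thus (\ref{qsp})
applies. Our protocol consists of $L$ sweeps of duration $\tau=T/L$, with
$u=e^{i\chi_j}u_0$ during the $j$-th sweep.

A product of an odd number of off-diagonal matrices is off-diagonal. Replacing
the $L$ propagators one at a time by their off-diagonal parts, we see that $|A|$
is at most the sum of the moduli of their $11$ elements. This gives
$|P_L(a)|\le L|a|$ and, by (iv), $|A|\le CLy^{-M}$ for all modes with $y\ge1$.
For bounded $y$ we have $b\tau\to0$, and hence $|A|\to|P_L(a(y))|$. At fixed $L$
and $\epsilon$, it follows that
\begin{equation}
\lim_{T\to\infty}T^sn=KI_L,\qquad
I_L=sL^s\int_0^\infty P_L(a(y))^2\,y^{s-1}dy . \label{IL}
\end{equation}

It remains to let $L\to\infty$. By (ii), there is a $y_0$ such that
$\kappa y/2\le\arccos a(y)\le\pi/2$ for $y\le y_0$. In this range we put $x=Ly$.
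By (\ref{geg}), $P_L^2$ tends to $\Phi(\kappa x)^2$ and is bounded by
$C\min(1,x^{-s-1})$, so this range contributes $c_s\kappa^{-s}$ in the limit. For
$y\ge y_0$, properties (iii) and (iv) keep $|a|$ away from 1, so that
$|P_L|\le CL^{-q}$. With $\delta=1/(s+3)$ we then have
\begin{equation}
P_L^2\le(CL^{-q})^{2-\delta}(L|a|)^\delta\le CL^{-s-1/2}|a|^\delta .
\end{equation}
By (iv), this range contributes $O(L^{-1/2})$. Hence $I_L\to c_s\kappa^{-s}$.
Finally, $\kappa\to1$ as $\epsilon\to0$. We conclude that (\ref{dos}) and
(\ref{hypP}) imply
\begin{equation}
n_*(T)\ \simeq\ K\,2^s\,\Gamma(1+s/2)^2\;T^{-s}. \label{resP}
\end{equation}

Eq.~(\ref{resP}) is our second main result. It is smaller than the density left
by the best power-law ramp of Ref.~\cite{bp} by a factor of order $(\ln T)^s$.
Eq.~(\ref{IL}) with $L=1$ shows that one monotonic sweep already achieves the
order $T^{-s}$; we use the train only to reach the best prefactor. For a Dirac
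cone $\Delta_k\simeq v|k|$ with $d\mu=d^dk/(2\pi)^d$, we have $s=d$ and
$K=V_d/(2\pi v)^d$, where $V_d=\pi^{d/2}/\Gamma(1+d/2)$ is the volume of the unit
ball. Then
\begin{equation}
n_*(T)\simeq\frac1{V_d\,(vT)^d}, \label{dirac}
\end{equation}
which is one defect per ball of radius $vT$ in every dimension.

\subsection{Ising chain in a transverse field}
\label{ising}

Consider $H=-J\sum_i\sigma_i^z\sigma_{i+1}^z-B(t)\sum_i\sigma_i^x$, with fixed
$J>0$, starting from the ground state at $B=+\infty$. The Jordan-Wigner
transformation \cite{dz} gives (\ref{ham}) with
\begin{equation}
\lambda=-2B,\qquad b_k=v\cos k,\qquad\Delta_k=v\sin k,\qquad v=2J,
\end{equation}
and $d\mu=dk/\pi$ on $(0,\pi)$. There are two critical points, $\lambda=-v$ at
$k=0$ and $\lambda=v$ at $k=\pi$, so (\ref{resP}) does not apply directly. Each
has $s=1$ and $K=1/(\pi v)$, so that $Kc_1=1/(2v)$. Let $g_\pm$ be weak limits of
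$u(T\xi)e^{\pm2ivT\xi}$ along a subsequence.

We first treat the field reversal studied in Ref.~\cite{mss}, in which defects
are counted at $B=-\infty$. Applying (\ref{low2}) and (\ref{ext}) near $k=0$ and
$k=\pi$ gives
\begin{equation}
\liminf Tn\ \ge\ \frac1{2v}\Big(\frac1{\|g_+\|_1}+\frac1{\|g_-\|_1}\Big)
\ \ge\ \frac2{v\,(\|g_+\|_1+\|g_-\|_1)}. \label{two}
\end{equation}
For step functions $\varphi_\pm$ of unit modulus, the condition $|u|=1$ implies
\begin{equation}
\Big|\int_0^1(\varphi_+g_++\varphi_-g_-)\,d\xi\Big|\le
\lim_{T\to\infty}\int_0^1|\varphi_++\varphi_-e^{-4ivT\xi}|\,d\xi=\frac4\pi .
\end{equation}
Hence $\|g_+\|_1+\|g_-\|_1\le4/\pi$, and $\liminf Tn_*\ge\pi/(2v)$.

To reach this value, hold $\lambda=0$ for a time $\pi/(2v)$. The propagator is
$R_{-\pi/2}\,e^{-ik\sigma^1}R_{-\pi/2}$. By (\ref{qsp}), an odd number $L$ of such
intervals, separated by suitable kicks, gives
\begin{equation}
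p_k=P_L(\cos k)^2=\frac{\sin^2(L+1)k}{(L+1)^2\sin^2k},\qquad n=\frac1{L+1},
\end{equation}
in the time $T=\pi L/(2v)$. Any time left over can be spent at a very large
$\lambda$, with an effect that is arbitrarily small by (b). Therefore
\begin{equation}
n_*(T)\simeq\frac\pi{4JT}\qquad\mbox{(field reversal)}. \label{resR}
\end{equation}

No monotonic ramp approaches (\ref{resR}). If $\lambda$ is monotonic and
non-negative on an interval, then $\lambda+v\ge v$, and an integration by parts
bounds $\int ue^{2ivt}dt$ by $C/v$ on every subinterval. Thus $g_+$ vanishes
during that part of the ramp, and likewise $g_-$ vanishes while $\lambda\le0$. It
follows that $\|g_+\|_1+\|g_-\|_1\le1$, and (\ref{two}) gives
$\liminf Tn\ge1/J$.

We next treat annealing into the ferromagnet. Here $n$ is the final kink density
$\langle1-\sigma_i^z\sigma_{i+1}^z\rangle/2$, and $p_k$ is the occupation of the
upper eigenstate of $h_k$ at $\lambda=0$. Thus $p_k=|A|^2+O(k)$ near $k=0$, and
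$p_k=1-|A|^2+O(\pi-k)$ near $k=\pi$. Eqs.~(\ref{low2}) and (\ref{ext}), applied
near $k=0$, give $\liminf Tn_*\ge1/(2v)$.

A train of sweeps must now cross the unwanted critical point $\lambda=v$, and we
arrange for these crossings to cancel in pairs. Let $S$ be smooth and
non-decreasing, with $S(x)=x$ for $x\le1/2$ and $S(x)=1$ for $x\ge2$. Define two
stages, of durations $\tau$ and $\tau'=\epsilon\tau$, by
\begin{equation}
{\rm I}:\ \lambda=-v+vS\Big(\frac{\ell(t/\tau)}{v\tau}\Big),\qquad
{\rm II}:\ \lambda=v-vS\Big(-\frac{\ell(t/\tau')}{v\tau'}\Big).
\end{equation}
Stage I runs from $-\infty$ to $0$, and stage II from $0$ to $+\infty$. We
alternate $L$ stages of type I with $L-1$ of type II, where $L$ is odd.

Let $\chi_j$ be the phase of $ue^{2ivt}$ at the middle of the $j$-th stage I, and
$\chi'_j$ that of $ue^{-2ivt}$ at the middle of the $j$-th stage II. These phases
can be set one after another. We set $\chi_j$ by a kick at $\lambda=-\infty$ just
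before the stage. We set $\chi'_j$ by waiting at $\lambda=0$ for a time
$t_w<\pi/v$ just before the stage, which shifts it by $-2vt_w$. Neither operation
mixes the instantaneous eigenstates. We take the $\chi_j$ that produce $P_L$ with
$s=1$, and $\chi'_j=j\pi$. For large $\tau$, a final wait at $\lambda=0$ brings
the total duration to $T=(1+\epsilon)L\tau$.

During stage I, the energy satisfies
\begin{equation}
E^2=(\lambda+v)^2+2v|\lambda|(1-\cos k)\ge c\,[(\lambda+v)^2+v^2k^2].
\end{equation}
Moreover, $\tau(\lambda+v)$ obeys the same derivative bounds in $\xi$ as $\ell$
does, uniformly for large $\tau$, and it is constant near the end of the stage.
As in (iv), the transition amplitude is therefore at most $C(\tau k)^{-M}$. The
same holds for stage II with $\pi-k$ in place of $k$. Each jump from
$\lambda=+\infty$ to $-\infty$ exchanges the ground and excited states, and the
number of jumps is even. Hence $p_k\le C[\tau\min(k,\pi-k)]^{-2M}$.

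For $k=y/(v\tau)$ with $y$ bounded, the propagator of each stage II tends to the
identity, by (b) and the integration by parts used above. So do those of the
short waits, and the final wait leaves $p_k$ unchanged. The $j$-th stage I tends
to $R_{\chi_j}W(y)R_{\chi_j}^{-1}$, so that $p_k\to P_L(a(y))^2$. For
$\pi-k=y/(v\tau')$ the roles of the stages are exchanged. By (i), the stages II
then tend alternately to $W^{-1}$ and $W$, whose product is the identity, so that
$p_k\to0$. Altogether, $Tn\to(1+\epsilon)I_L/(\pi v)$. Letting $L\to\infty$ and
then $\epsilon\to0$, we find
\begin{equation}
n_*(T)\simeq\frac1{4JT}\qquad\mbox{(kink density)}. \label{resA}
\end{equation}
This is the counterpart, at fixed duration, of the value $1/(2p+2)$ at fixed
circuit depth \cite{mfs,marwaha,kol}.

\subsection{Experimental considerations}
\label{expt}

The protocols of Sect.~\ref{point} require the position of the critical point to
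be known. Suppose that a system obeying (\ref{dos}) and (\ref{hypP}) is driven by
$\lambda(t)+\beta$, where the static error $\beta$ is uniformly distributed on
$[-\Omega/2,\Omega/2]$. If $\Omega T\to0$, the derivation of (\ref{resP}) is
unchanged, since $\beta T\to0$ and $|\beta|\le\Delta$ for all modes with $y\ge1$.

If instead $\Omega$ is fixed, we may regard $(k,\beta)$ as the label of a mode
with detuning $b_k+\beta$. Condition (\ref{hypS}) then holds with $w=1/\Omega$ on
the interval. By (\ref{resS}), the least mean density is
\begin{equation}
n_*(T)\simeq K\,\Gamma(1+s/2)\Big(\frac{\Omega}{\pi T}\Big)^{s/2}, \label{resU}
\end{equation}
and the optimal ramp is linear across the window of uncertainty. Thus the
exponent of the linear quench is the best possible one whenever the calibration
error stays fixed as $T\to\infty$.

Spinless fermions at half filling on a honeycomb optical lattice with a variable
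sublattice offset \cite{tarruell} realize (\ref{ham}) with $b_k=0$ in the
nearest-neighbor tight-binding limit. There are two Dirac cones, so (\ref{dirac})
predicts a least density of $2/(\pi v^2T^2)$ excitations per unit area.
Eq.~(\ref{resK}) applies to the proposed optical lattice realization of the Kitaev
model \cite{duan}, and Eq.~(\ref{resA}) gives a benchmark for coherent annealing
of Ising chains.

\section{Discussion}

We have found the least defect density that any protocol of duration $T$ can leave
in the models (\ref{ham}). The answer depends on how the gap closings are spread
along the axis of the control parameter. If they occur at one value, the density
falls as $T^{-s}$, with the prefactor in (\ref{resP}). If they are spread over a
range, either because there is a gapless phase or because the critical point is
not known exactly, it falls only as $T^{-s/2}$, with the prefactor in
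(\ref{resS}). For the Ising chain, the least densities are $1/(4JT)$ for annealing
and $\pi/(4JT)$ for field reversal, and the latter requires a non-monotonic field.

These results concern free fermions with a single uniform control. They give the
leading term as $T\to\infty$, with the thermodynamic limit taken first. The lower
bounds hold under any further restriction on $\lambda(t)$, but our constructions
place no fixed limit on its magnitude. The marginal case $b_k\sim\Delta_k$ and the
point $J_1=J_2$ of the Kitaev model lie outside our assumptions.

Two questions seem worth pursuing. First, we do not know whether the prefactors in
(\ref{resP}) and (\ref{resA}) can be reached by a bounded monotonic ramp. Second,
Eq.~(\ref{dirac}) involves only a velocity and a time. It would be interesting to
find the number that replaces $1/V_d$ at an interacting critical point with $z=1$.

\end{document}
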